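\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Asymptotic self-similarity for Hardy-H\'enon equations]{Asymptotic self-similarity of global solutions to Hardy-H\'enon equations with linear and quasilinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the nonnegative global solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
$$
where $m\geq1$, $\sigma>\max\{-2,-N\}$ and $p$ exceeds the Fujita exponent. The initial data have arbitrary size, and $|x|^{(\sigma+2)/(p-m)}u_0(x)$ has a limit $\ell\geq0$ at infinity. Below the Sobolev exponent $p_S(\sigma)$, \emph{every} such global solution converges to a single self-similar solution. No symmetry is assumed when $\sigma\leq0$, while the data are radial when $\sigma>0$. Above $p_S(\sigma)$ the same holds for radial data, except for one value of $\ell$, at which the singular steady state is also a possible limit. For $\ell=0$ and $p<p_S(\sigma)$ we deduce that the solutions on the threshold between decay and blow-up converge to the self-similar solution with compact support ($m>1$) or Gaussian-like tail ($m=1$). The proof uses no Lyapunov functional in self-similar variables.
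\end{abstract}

\maketitle

\section{Introduction}

A solution to a diffusion equation with a superlinear source either blows up or exists for all times. In the second case, the basic question is which pattern it approaches. We study this question for the \emph{Hardy-H\'enon equation}
\begin{equation}\label{eq}
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad x\in\real^N,\ t>0, \qquad u(\cdot,0)=u_0\geq0,
\end{equation}
and we assume throughout that
\begin{equation}\label{range}
m\geq1, \qquad \sigma>\max\{-2,-N\}, \qquad p>p_F(\sigma):=m+\frac{\sigma+2}{N}.
\end{equation}
For $\sigma=0$ this is the Fujita equation if $m=1$ and the porous medium equation with a source if $m>1$, see \cite{QS,S4}. If $m<p\leq p_F(\sigma)$, all nontrivial solutions blow up \cite{Qi}. The other critical value is the Sobolev exponent
$$
p_S(\sigma):=\frac{m(N+2\sigma+2)}{N-2} \ \text{ if } N\geq3, \qquad p_S(\sigma):=\infty \ \text{ if } N\leq2.
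$$

\medskip

\noindent\textbf{Self-similar solutions.} Set
$$
a=\frac{\sigma+2}{p-m}\in(0,N), \qquad \beta=\frac{1}{2+(m-1)a}, \qquad \alpha=a\beta.
$$
Note that $p<p_S(\sigma)$ is equivalent to $2ma>N-2$. Eq. \eqref{eq} is invariant under the scaling
$$
u_\lambda(x,t)=\lambda^au(\lambda x,\lambda^{1/\beta}t).
$$
Its radial fixed points have the form $t^{-\alpha}f(|x|t^{-\beta})$, where
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\beta\xi f'+\alpha f+\xi^{\sigma}f^p=0.
\end{equation}
Let $f(\cdot;A)$ be the solution with $f(0)=A$ and no flux at the origin, and let $f(\cdot;0)\equiv0$. We call $A\geq0$ \emph{admissible} unless $f(\cdot;A)$ reaches zero with $(f^m)'<0$. For admissible $A$ we extend the profile by zero if necessary and write
$$
U_A(x,t)=t^{-\alpha}f(|x|t^{-\beta};A), \qquad L(A)=\lim_{\xi\to\infty}\xi^af(\xi;A).
$$

These solutions were classified by Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS}, after earlier work for $\sigma=0$ in \cite{HW,S4}. Every small $A>0$ is admissible with $L(A)>0$, and so is every $A>0$ if $p\geq p_S(\sigma)$. If $p<p_S(\sigma)$, there is also $A^*>0$ whose profile has compact support ($m>1$) or a Gaussian-like tail ($m=1$). The role of all these solutions in the dynamics of Eq. \eqref{eq} is left open in \cite{ISS}.

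Most of what is known about that role concerns the Fujita equation. For $p<p_S(0)$ and data with Gaussian decay, Kavian \cite{Kav} and Kawanago \cite{Kaw96} used a weighted energy in self-similar variables, and it is proved in \cite{Kaw96} that the solutions on the threshold of blow-up approach $U_{A^*}$. Decay rates for wider classes of data are obtained in \cite{PQ,Q08}. For data behaving like $\ell|x|^{-a}$, convergence to a self-similar solution is known under smallness or ordering assumptions \cite{CW,N12,N20}, see also \cite{BTW} for singular weights.

For $m>1$ and $\sigma=0$, small solutions are treated in \cite{Kaw97}, and radial solutions are classified by their decay rates in \cite{Su99,Su03}. Data with the critical decay $|x|^{-a}$ and a singular weight are considered in the recent work \cite{BM}. No analogue of the weighted energy is known when $m>1$. Moreover, a threshold solution is unstable, so it cannot be trapped between converging sub- and supersolutions. To our knowledge, convergence to the compactly supported profile has remained open even for $\sigma=0$.

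\medskip

\noindent\textbf{Main results.} Let $\cX$ be the set of continuous functions $u_0\geq0$ on $\real^N$ for which the \emph{tail}
$$
\ell=\lim_{|x|\to\infty}|x|^au_0(x)\in[0,\infty)
$$
exists, with the norm $\|u_0\|_a=\sup(1+|x|)^a|u_0|$. It contains the compactly supported data and all the functions $U_A(\cdot,t)$. The problem \eqref{eq} is locally well posed in $\cX$, and we say that a solution \emph{blows up} if its existence time in this class is finite. We begin with the \textbf{subcritical range}.

\begin{theorem}\label{th.sub}
Assume \eqref{range} and $p<p_S(\sigma)$. Let $u_0\in\cX$ have tail $\ell$, and let it be radial if $\sigma>0$. If the solution $u$ to \eqref{eq} is global, then
\begin{equation}\label{bound}
u(x,t)\leq C(1+t^{\beta}+|x|)^{-a},
\end{equation}
where $C$ depends only on $N$, $m$, $p$, $\sigma$ and an upper bound for $\|u_0\|_a$. Moreover, there is an admissible $A\geq0$ with $L(A)=\ell$ such that
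\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\real^N}\,(t^{\beta}+|x|)^a\,|u(x,t)-U_A(x,t)|=0.
\end{equation}
\end{theorem}

Thus the profiles of \cite{ISS} account for all these global solutions, stable or not. The function $L$ is in general not injective \cite{SW}, so the limit is not determined by the tail. For $\ell>0$ we are not aware of such a result even for the Fujita equation.

In the \textbf{supercritical range}, Eq. \eqref{eq} has the singular steady state $L_S|x|^{-a}$, where $L_S^{p-m}=ma(N-2-ma)$. It is the only additional limit.

\begin{theorem}\label{th.super}
Assume \eqref{range} and $p>p_S(\sigma)$. Let $u_0\in\cX$ be radial with tail $\ell$, and let the solution $u$ be global. Then either \eqref{conv} holds for an admissible $A$ with $L(A)=\ell$, or $\ell=L_S$ and $u_\lambda\to L_S|x|^{-a}$ as $\lambda\to\infty$, locally uniformly for $x\neq0$, $t\geq0$.
\end{theorem}

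The last result describes the role of $U_{A^*}$.

\begin{theorem}\label{th.threshold}
Assume \eqref{range} and $p\neq p_S(\sigma)$. Let $\varphi\in\cX$, $\varphi\not\equiv0$, have tail zero, and let it be radial if $\sigma>0$ or $p>p_S(\sigma)$. Denote by $u^\mu$ the solution with datum $\mu\varphi$. There is $\mu^*\in(0,\infty)$ such that:
\begin{enumerate}
\item If $0<\mu<\mu^*$, then $u^\mu$ is global and \eqref{conv} holds with $A=0$. If also $\varphi\in L^1(\real^N)$, then $\|u^\mu(t)-\mathcal{B}(t)\|_1\to0$, where $\mathcal{B}$ is a Barenblatt solution to $u_t=\Delta u^m$ (a multiple of the heat kernel if $m=1$) with finite positive mass.
\item If $\mu=\mu^*$ and $p<p_S(\sigma)$, then $u^\mu$ is global and \eqref{conv} holds with $A=A^*$, which does not depend on $\varphi$.
\item If $\mu>\mu^*$, or if $\mu=\mu^*$ and $p>p_S(\sigma)$, then $u^\mu$ blows up.
\end{enumerate}
\end{theorem}

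The main step is to prove that every limit of $u_\lambda$ as $\lambda\to\infty$ is self-similar. A limit which is not self-similar is tangent to an \emph{open} set of solutions of \eqref{ODE}, most of them singular or vanishing at a finite point. On the other hand, we show that \emph{almost every} solution of \eqref{ODE} has a constant number of intersections with the limits, and this forbids tangencies. Intersections are counted only away from the origin and where the solution is positive, so neither the weight nor the free boundary interferes.

Convergence theorems for one-dimensional parabolic equations go back to Zelenyak \cite{Ze} and Matano \cite{Ma}. The idea of combining the intersection number with asymptotic symmetry and the recurrence of limit sets is due to Chen and Pol\'a\v{c}ik \cite{CP}, who treated semilinear equations in a ball.

\medskip

\noindent\textbf{Remark. Scope of the results.} The value $p=p_S(\sigma)$ must be excluded, since there are then positive steady states with tail zero. For $p>p_S(\sigma)$, the regular radial steady states show that the second alternative in Theorem \ref{th.super} occurs. We do not know what happens for general nonradial data when $\sigma>0$ or $p>p_S(\sigma)$.

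One consequence needs no symmetry. If $p\neq p_S(\sigma)$, comparison with a smaller radial datum shows that every solution with tail $\ell>\sup_AL(A)$ blows up, while every $\ell<\sup_AL(A)$ is the tail of a global solution. Whether the blow-up threshold is given by this supremum is a question of the type raised in \cite{BM}.

\section{Preliminaries. Analysis of the profile equation}

We write $q=p/m>1$ and $\nu=N\beta-\alpha>0$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{The Cauchy problem}

A solution is a nonnegative continuous distributional solution with $\nabla u^m\in L^2_{\rm loc}$. We use four standard properties. As usual, the estimates are derived for positive classical solutions of regularized problems and pass to the limit; see \cite{V} for the general theory and \cite{AD,IL} for weighted sources.

\smallskip

\textbf{(P1) Compactness.} We have $|x|^\sigma\in L^r_{\rm loc}$ for some $r>\max\{1,N/2\}$. Hence locally bounded families of solutions are locally uniformly H\"older continuous for $t>0$. They are equicontinuous up to $t=0$ wherever the initial data are equicontinuous \cite{DB,PV}. Limits of solutions are solutions, and the convergence is smooth where $x\neq0$ and the limit is positive.

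\smallskip

\textbf{(P2) Comparison and well-posedness.} A solution $u$ and a supersolution $\overline u$ satisfy Kato's inequality
\begin{equation}\label{Kato}
\partial_t(u-\overline u)_+\leq\big(\Delta+q|x|^\sigma u^{p-m}\big)(u^m-\overline u^m)_+.
\end{equation}
Let $\chi$ be a cut-off function at the origin and $\langle x\rangle=(1+|x|^2)^{1/2}$. Put $B=1$ if $\sigma\geq0$. If $\sigma<0$, put $B=1-K\chi(x/\varepsilon)|x|^{2+\sigma}$, with $K$ large and then $\varepsilon$ so small that $B\geq1/2$. In this way $\Delta B$ absorbs the singularity of the weight.

Testing \eqref{Kato} with $e^{-\langle x\rangle}B$ gives the comparison principle as long as $\|u(t)\|_a$ is bounded, and also for bounded solutions if $\sigma=0$. The supersolutions $\overline u^m=C_1e^{C_2t}\langle x\rangle^{-ma}B$, for $C_2t\leq1$, give existence and a bound for $\|u(t)\|_a$ during a time depending only on $\|u_0\|_a$. By (P1) and the identity
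\begin{equation}\label{tail}
|x|^au(x,t)=u_{|x|}\big(x/|x|,\,t|x|^{-1/\beta}\big),
\end{equation}
the tail is preserved during this time, uniformly for data in a compact subset of $\cX$. Together with (P1) and uniqueness, this gives continuous dependence in $\cX$ on compact subintervals of the existence interval.

\smallskip

\textbf{(P3) Energy estimate.} Let $\cD=(\partial_tu^{(m+1)/2})^2$. Then
\begin{equation}\label{energy}
\begin{split}
\int_{-T}^T\int_{B_R}\cD\leq C\int_{-2T}^{2T}\int_{B_{2R}}&\Big(\frac1T+\frac{u^{m-1}}{R^2}\mathbf{1}_{\{|x|>R/2\}}\Big)\\
&\times\Big(|x|^\sigma u^{p+m}+\frac{u^{2m}}{R^2}+\frac{u^{m+1}}{T}\Big).
\end{split}
\end{equation}
Indeed, test the equation with $\zeta^2\partial_tu^m$, where $\zeta$ is a cut-off function. This bounds the left-hand side by the integrals of $T^{-1}(|\nabla u^m|^2+|x|^\sigma u^{p+m})$ and $u^{m-1}|\nabla u^m|^2|\nabla\zeta|^2$. The two gradient terms are then estimated by testing with $u^m$ and $u^{2m-1}$, multiplied by cut-off functions.

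\smallskip

\textbf{(P4) Gradient estimate.} A locally bounded family of radial solutions satisfies
\begin{equation}\label{grad}
|(u^m)_r|\leq Cu^{1/3} \quad \text{on compact subsets of } \{r>0,\ t>0\}.
\end{equation}
For $m=1$ this follows from $u\geq0$ and the local $C^{1,1/2}$ bound in $r$. For $m>1$ it follows from the bound $|(u^{m-1})_r|\leq C$, proved as in \cite{Ar}. Namely, write $\frac{m}{m-1}u^{m-1}=\Psi(z)=Kz(4-z)$ with $0<z\leq1$. Then $y=z_r$ solves
$$
y_t=(m-1)\Psi y_{rr}+O(1+|y|)y_r+\big[m\Psi''+(m-1)\Psi(\Psi''/\Psi')'\big]y^3+O(1+y^2).
$$
The source and the radial drift enter only the $O$-terms, and the bracket is at most $-2mK$. At a maximum point of $\zeta^2y^2$ we therefore get $\zeta|y|\leq C$.

\subsection{Local profiles. Behavior at the right endpoint}

A \emph{local profile} is a positive solution $F$ of \eqref{ODE} on a maximal interval $(\xi_-,\xi_+)\subseteq(0,\infty)$. A family of local profiles is \emph{negligible} if, for each $r>0$, the Cauchy data $(F(r),F'(r))$ of its members defined at $r$ form a set of measure zero. The flow of \eqref{ODE} is a local diffeomorphism, so it preserves sets of measure zero.

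We use two other forms of \eqref{ODE}. The first is
\begin{equation}\label{flux}
\Phi:=\xi^{N-1}(F^m)'+\beta\xi^NF, \qquad \Phi'=\xi^{N-1}(\nu F-\xi^\sigma F^p).
\end{equation}
The conditions $F(0)=A>0$, $\Phi(0)=0$ turn \eqref{flux} into an integral equation which is solved by contraction near $\xi=0$, also for complex $A$. Hence $f(\cdot;A)$ is well defined and depends analytically on $A$ where it is positive.

For the second form, let $\eta=\ln\xi$ and $G=(\xi^aF)^m$. With dots denoting derivatives in $\eta$,
\begin{equation}\label{Geq}
\ddot G+(b+\Theta)\dot G+dG+G^q=0, \qquad \Theta=\frac{\beta}{m}\xi^2F^{1-m}=\frac\beta me^{\eta/\beta}G^{1/m-1},
\end{equation}
where $b=N-2-2ma$ and $d=-ma(N-2-ma)$. Consequently
\begin{equation}\label{Eeq}
E:=\frac{\dot G^2}{2}+\frac{dG^2}{2}+\frac{G^{q+1}}{q+1} \quad\text{satisfies}\quad \dot E=-(b+\Theta)\dot G^2,
\end{equation}
and $Y:=\dot G/G=ma+m\xi F'/F$ satisfies
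\begin{equation}\label{Yeq}
\dot Y=(ma-Y)(Y+N-2-ma)-\Theta Y-G^{q-1}.
\end{equation}

By \eqref{ODE}, every critical point of $F$ is a strict maximum, and $(F^m)''\leq-\alpha F$ wherever $F'\geq0$. Thus $F$ is monotone near $\xi_-$ and decreasing near $\xi_+$. Moreover, $\xi^{N-1}(F^m)'$ decreases wherever $F'\geq0$. In particular, $f(\cdot;A)$ is strictly decreasing while it is positive.

\begin{lemma}\label{lem.right}
Every local profile is of one of the following types:
\begin{itemize}
\item \emph{crossing:} $\xi_+<\infty$, $F(\xi_+)=0$ and $(F^m)'(\xi_+)<0$;
\item \emph{fast:} either $\xi_+<\infty$ and $F(\xi_+)=(F^m)'(\xi_+)=0$, or $\xi_+=\infty$ and $Y\to-\infty$;
\item \emph{slow:} $\xi_+=\infty$, $Y\to0$ and $\xi^aF(\xi)\to L_F\in(0,\infty)$.
\end{itemize}
A fast local profile satisfies
\begin{equation}\label{fast}
\Phi\to0, \qquad \dot G\sim-\beta e^{\eta/\beta}G^{1/m}\to0 \qquad \text{as } \xi\to\xi_+.
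\end{equation}
The Cauchy data of slow local profiles form an open set, on which $L_F$ is analytic and nowhere locally constant.
\end{lemma}

\begin{proof}
If $\xi_+<\infty$, then $\Phi$ has a finite limit and $F(\xi_+)=0$, so $F$ is crossing or fast. The latter requires $m>1$, by uniqueness for \eqref{ODE}.

Let $\xi_+=\infty$. For large $\eta$ we have $\Theta\geq ce^{2\eta}$ and $Y\leq ma$, and $G$ is bounded by \eqref{Eeq}. For each $K>0$ the right-hand side of \eqref{Yeq} is eventually positive at $Y=-K$. Hence either $Y\to-\infty$ or $Y$ is bounded. In the second case $\dot Y+\Theta Y=O(1)$, so $Y=O(e^{-2\eta})$ and $F$ is slow.

If $F$ is fast and $\xi_+=\infty$, then $F$ decays faster than every power. Thus $\Phi$ has a finite limit, and this limit is zero, since otherwise $|(F^m)'|\sim c\,\xi^{1-N}$. For both kinds of fast profiles we get
$$
|\Phi(\xi)|\leq C\int_\xi^{\xi_+}\rho^{N-1}F(\rho)\,d\rho=o(\xi^NF(\xi)).
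$$
Hence $(F^m)'\sim-\beta\xi F$. Since $F^m=o(\xi^2F)$, this gives \eqref{fast}.

Finally, let $F$ be slow and $l=m\ln L_F$. At a large time $\eta_0$, take \emph{complex} data for the system satisfied by $(\ln G,Y)$, with $|\ln G-l|<1/2$ and $|Y|<1$. These include the data of $F$. As long as $|\ln G-l|\leq1$ and $|Y|\leq1$, we have ${\rm Re}\,\Theta\geq ce^{\eta/\beta}$ and
$$
\frac{d}{d\eta}|Y|\leq-ce^{\eta/\beta}|Y|+C.
$$
For large $\eta_0$ the two bounds therefore persist, and $\int_{\eta_0}^\infty|Y|<1/4$, the integral converging uniformly. So $\lim\ln G$ is a holomorphic function of the data. It differs from $\ln G(\eta_0)$ by less than $1/4$, hence it is not constant.
\end{proof}

From now on fast profiles are extended by zero beyond $\xi_+$, so that \eqref{flux} holds on $(\xi_-,\infty)$. We call $r\in(\xi_-,\xi_+)$ a \emph{far point} of a fast profile $F$ if $p\,\xi^\sigma F^{p-1}<\nu$ on $[r,\infty)$. All points close enough to $\xi_+$ are far points.

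\begin{lemma}\label{lem.far}
Let $F$ be fast, with a far point $r$. Let $\overline F$ be a fast local profile of \eqref{ODE} with the last term multiplied by some $\Lambda\geq1$. If $F(r)\leq\overline F(r)$, then $F\leq\overline F$ on $[r,\infty)$. Moreover, the fast local profiles form a negligible family.
\end{lemma}

\begin{proof}
Suppose that $F>\overline F$ on a maximal interval $(\rho_1,\rho_2)\subseteq(r,\infty)$. Then $\Phi-\overline\Phi$ is nonnegative at $\rho_1$ and nonpositive at $\rho_2$, by \eqref{fast} if $\rho_2=\infty$. But it is strictly increasing in between, because $s\mapsto\nu s-\xi^\sigma s^p$ increases on $[0,F(\xi)]$. This proves the first claim.

Now fix a rational $r$. The fast local profiles having $r$ as a far point are ordered on $[r,\infty)$ according to the value $F(r)$. Hence $\Phi(r)=-\int_r^\infty\xi^{N-1}(\nu F-\xi^\sigma F^p)\,d\xi$ is a monotone function of $F(r)$. A monotone graph has measure zero, and there are countably many choices of $r$.
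\end{proof}

\subsection{Behavior at the left endpoint}

\begin{lemma}\label{lem.left}
Every local profile satisfies one of the following:
\begin{enumerate}
\item $F$ is unbounded near $\xi_-$;
\item $\xi_->0$, $F(\xi_-)=0$ and $(F^m)'(\xi_-)>0$;
\item $F=f(\cdot;A)$ for some $A>0$;
\item $N=1$, $\xi_-=0$, $F(0)<\infty$ and $(F^m)'(0)\neq0$.
\end{enumerate}
Those in (3), and those in (4) with $F(0)=0$, form a negligible family. If $p>p_S(\sigma)$, then in case (1) either $\xi^aF$ is unbounded near $\xi_-$ or $F\equiv L_S\xi^{-a}$.
\end{lemma}

\begin{proof}
Let $F$ be bounded. Then $F$ and $\Phi$ have finite limits at $\xi_-$. If $F(\xi_-)=0$, then $\xi^{N-1}(F^m)'$ is positive and decreasing near $\xi_-$, so $\Phi(\xi_-)>0$. This gives (2) if $\xi_->0$, and (3) if $\xi_-=0$ and $\Phi(0)=0$. If $\xi_-=0$ and $\Phi(0)\neq0$, boundedness forces $N=1$.

The profiles in (3) depend smoothly on one parameter. So do those in (4) with $F(0)=0$, the parameter being $(F^m)'(0)>0$, by a contraction argument for $F^m/\xi$. Both families are therefore negligible.

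Now let $p>p_S(\sigma)$, so that $b>0>d$. Suppose that $F$ is unbounded and $G$ is bounded near $\xi_-$. Then $\xi_-=0$, $F$ is decreasing, and $\Theta=O(e^{2\eta})$ as $\eta\to-\infty$. The energy $E$ is monotone, and $\dot G\to0$ along a sequence, so $E$ has a finite limit at $-\infty$. Thus $\dot G$ is square integrable and $\ddot G$ is bounded there. It follows that $\dot G\to0$ and that $G$ tends to an equilibrium, $L_S^m$ or $0$.

In the first case $E$ starts from its minimal value, so $G\equiv L_S^m$. In the second case $E\leq0$, whence $|Y|\leq\sqrt{-d}<N-2-ma$. By \eqref{Yeq}, the bounded function $y=ma-Y\geq0$ satisfies
$$
\dot y\leq-cy+C(e^{2\eta}+G^{q-1}).
$$
Integrating from $-\infty$ gives $y\to0$. Then $G$, and in turn $y$, are exponentially small as $\eta\to-\infty$. Since $y=-m\xi F'/F$, the function $F$ is bounded, a contradiction.
\end{proof}

\subsection{Profiles with a prescribed tail}

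The next result excludes a continuum of limits. For $m=1$ and $\sigma=0$, the uniqueness in its second part is due to \cite{Y,DH}.

\begin{proposition}\label{prop.count}
\begin{enumerate}
\item For each $\ell>0$ there are at most countably many admissible $A$ with $L(A)=\ell$.
\item There is at most one admissible $A>0$ with $L(A)=0$, and none if $p\geq p_S(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $L$ is analytic on the open set of those $A$ for which $f(\cdot;A)$ is slow. It is enough to show that $L(A)\to0$ as $A$ decreases to the left endpoint $A_0\geq0$ of a component of this set.

For bounded $A$ we have, uniformly, $\Theta\geq ce^{2\eta}$ and $Y\leq ma$. Hence \eqref{Yeq} gives $Y\leq Ce^{-2\eta}$ for $\eta\geq0$, and so
$$
L(A)\leq C\xi^af(\xi;A) \quad\text{for all } \xi\geq1.
$$
The profile $f(\cdot;A_0)$ is zero, crossing or fast. The claim follows from continuous dependence on $A$ and the monotonicity of the profiles in $\xi$.

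\smallskip

(2) Let $f(\cdot;A)$ be fast. Then $E\to0$ at both endpoints, and $\Theta$ increases strictly from $0$. By \eqref{Eeq} this forces $b<0$, that is, $p<p_S(\sigma)$. It also shows that $E$ first increases and then decreases, so $E>0$. At a critical point of $G$ we thus have $dG+G^q>0$. Hence $G$ has exactly one critical point, a nondegenerate maximum, which separates a rising branch from a falling branch.

Suppose that $f_i=f(\cdot;A_i)$, $i=1,2$, are fast, with $A_1>A_2$. On either branch we use $G$ as the independent variable, for $0<G<\overline G:=\min_i\max G_i$. Write $\eta_i(G)$, $\Theta_i(G)$ and $P_i(G)=\dot G_i$. For $\{i,j\}=\{1,2\}$, the function $D=E_i-E_j=(P_i^2-P_j^2)/2$ satisfies
\begin{equation}\label{Deq}
\frac{dD}{dG}+\frac{2(b+\Theta_i)}{P_i+P_j}D=(\Theta_j-\Theta_i)P_j, \qquad \frac{d(\eta_i-\eta_j)}{dG}=\frac1{P_i}-\frac1{P_j}.
\end{equation}
Here $\Theta_j-\Theta_i$ has the sign of $\eta_j-\eta_i$, and the coefficient of $D$ is integrable up to $\overline G$.

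\emph{The rising branches.} Take $i=1$. For small $G$ we have $\eta_1<\eta_2$. Moreover, for $k=1,2$ and $\tau=\min\{2,2+\sigma\}$,
$$
P_k=maG\big(1+O(G^{\tau/(ma)})\big), \qquad \Theta_k=O(G^{2/(ma)}).
$$
The integrating factor in \eqref{Deq} is thus comparable to $G^{b/(ma)}$. Its product with $D$ is $O(G^{(N-2+\tau)/(ma)})$ and tends to zero with $G$. Therefore $D>0$ as long as $\eta_1<\eta_2$, and $D>0$ makes $\eta_1-\eta_2$ decrease. Both inequalities persist up to $\overline G$, included. In particular $\max G_1>\max G_2$.

\emph{The falling branches.} For small $G$ we have $\eta_1\neq\eta_2$. Otherwise $f_1$ and $f_2$ would meet at a far point of both, and would coincide by Lemma \ref{lem.far}. Choose $i,j$ so that $\eta_i>\eta_j$ for small $G$.

If $D\leq0$ for all small $G$, then $\eta_i-\eta_j$ is nonincreasing there, hence bounded away from zero as $G\to0$. Then \eqref{fast} gives $|P_i|>|P_j|$, a contradiction. So $\eta_i>\eta_j$ and $D>0$ hold together at arbitrarily small values of $G$. Since now $P_i,P_j<0$, by \eqref{Deq} both inequalities persist up to $\overline G$. Hence $\max G_i>\max G_j$ and $i=1$. Combining the two branches, we obtain $f_2<f_1$ wherever $f_2>0$.

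\emph{Sweeping.} For $\theta\in(0,1)$, the function $f^\theta(\xi)=\theta f_1(\theta^{-(m-1)/2}\xi)$ solves \eqref{ODE} with the last term multiplied by $\Lambda=\theta^{-(p-m)/(2\beta)}>1$. Let $r$ be a far point of $f_2$, and let $\theta\in(0,1)$ be the least value for which $f_2\leq f^\theta$ on $[0,r]$. By Lemma \ref{lem.far} this inequality holds on $[0,\infty)$. Thus the strict supersolution $f^\theta$ touches $f_2$ from above at a point where both are positive. This contradicts the strong maximum principle in $\real^N$.
\end{proof}

\section{Liouville properties. Decay estimates}

We prove \eqref{bound} by the rescaling method of \cite{PQS}. For $z=(x_0,t_0)$ let
$$
\mathcal{C}(z,h,K)=\{|x-x_0|\leq Kh^{-(p-m)/2},\ |t-t_0|\leq Kh^{1-p}\}.
$$
We use the following \emph{doubling procedure}. If $\mathcal{C}(z,u(z),K)$ contains a point where $u>2u(z)$, we move to that point and repeat. The displacements are bounded by a geometric series and $u$ is locally bounded, so the procedure stops at some point $z'$. Then $u(z')\geq u(z)$ and
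\begin{equation}\label{doubling}
u\leq2u(z') \quad\text{on } \mathcal{C}(z',u(z'),K)\subseteq\mathcal{C}(z,u(z),C_0K),
\end{equation}
with $C_0=C_0(m,p)$. All cylinders are intersected with the domain of $u$.

The first lemma is Quittner's theorem \cite{Q21} when $m=1$. For $m>1$, see \cite{So} for radial solutions and \cite{AS} for a smaller range of $p$. We include a proof covering all the cases we need. Its first step follows an idea of \cite{Gi,Q21}.

\begin{lemma}\label{lem.L0}
Let $n\geq1$, $p>m$ and $(n-2)p<(n+2)m$. Every bounded solution of $u_t=\Delta u^m+u^p$ in $\real^n\times\real$ is zero.
\end{lemma}

\begin{proof}
Let $Q_K=B_K\times(-K,K)$. There are $K,\delta>0$ such that $u\leq2$ in $Q_K$ and $u(0,0)=1$ imply $\iint_{Q_K}\cD\geq\delta$. Otherwise (P1) would produce a bounded positive solution of $-\Delta v=v^q$ in $\real^n$ with $(n-2)q<n+2$, and there is none \cite{GS}.

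Put $\kappa=p+m-n(p-m)/2>0$. By scaling and \eqref{doubling},
\begin{equation}\label{cost}
u(z)\geq h \quad\Longrightarrow\quad \iint_{\mathcal{C}(z,h,C_0K)}\cD\geq\delta h^\kappa.
\end{equation}
For $h$ larger than a universal $h_0$, this cylinder lies in $z+Q_1$. The number $D^*=\sup_z\iint_{z+Q_1}\cD$ is finite by \eqref{energy}. Integrating \eqref{cost} in $z$ and using Fubini's theorem, we obtain for every $z_0$
$$
|\{u\geq h\}\cap(z_0+Q_2)|\leq CD^*h^{-(2p+m-1)}, \qquad h\geq h_0.
$$
Hence \eqref{energy} gives, for every $H\geq h_0$,
$$
D^*\leq C\sup_{z_0}\iint_{z_0+Q_2}(1+u^{p+2m-1})\leq C(1+H^{p+2m-1})+CD^*H^{m-p}.
$$
Choosing $H$ large, we get a bound for $D^*$ which does not depend on $u$. By \eqref{cost} there is such a bound for $u$ as well. It applies to all the rescalings of $u$, so $u\equiv0$.
\end{proof}

\begin{proposition}\label{prop.space}
Let $u$ be a global solution with $u_0\in\cX$. If $p<p_S(0)$ or $u_0$ is radial, then $u\leq C|x|^{-a}$, where $C$ depends on $u_0$ only through a bound for $\|u_0\|_a$.
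\end{proposition}

\begin{proof}
Otherwise, after rescaling, there are global solutions $u_j$ with $u_j(x,0)\leq C|x|^{-a}$ and $u_j(x_j,t_j)\to\infty$, where $|x_j|=1$. Apply the doubling procedure, with $K_j\to\infty$ so slowly that the size of the cylinders in \eqref{doubling} tends to zero. Let $(x_j',t_j')$ be the resulting points and $h_j=u_j(x_j',t_j')$. By (P1), a subsequence of
$$
h_j^{-1}u_j\big(x_j'+h_j^{-(p-m)/2}x,\ t_j'+h_j^{1-p}t\big)
$$
converges to a solution $V\leq2$ of $V_t=\Delta V^m+V^p$ with $V(0,0)=1$.

If $h_j^{p-1}t_j'$ stays bounded, then $V$ vanishes at some initial time, contradicting uniqueness. Otherwise $V$ is defined on $\real^N\times\real$. In the radial case it depends on only one space variable, since the rescaled spheres become flat. Lemma \ref{lem.L0}, with $n=N$ or $n=1$, gives a contradiction.
\end{proof}

The next lemma adapts the energy argument of Phan \cite{Ph}. For $m=1$, $\sigma\geq0$ and $p<p_S(\sigma)$, a Liouville theorem without decay assumptions has recently been proved in \cite{GWY}; we do not use it.

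\begin{lemma}\label{lem.L1}
Let $p\neq p_S(\sigma)$. Let $V_j\leq C|x|^{-a}$ be solutions to Eq. \eqref{eq} on $\real^N\times(-j,j)$, uniformly bounded if $p<p_S(\sigma)$. Assume that $V_j\to V$ locally uniformly for $x\neq0$, and that
$$
V^m\leq C|x|^{-\gamma} \ \text{ for } |x|\geq1, \qquad\text{where } \gamma\geq ma,\quad 2\gamma>N-2.
$$
Then $V\equiv0$.
\end{lemma}

\begin{proof}
If $p>p_S(\sigma)$, the functions $|x|^\sigma V_j^{p+m}$, $V_j^{2m}$ and $V_j^{m+1}$ are dominated near the origin by $C|x|^{-2-2ma}$, which is integrable. So in both ranges \eqref{energy} passes to the limit. We apply it with $T=R^{2+\gamma(m-1)/m}$, for which $V^{m-1}R^{-2}\leq C/T$ when $|x|>R/2$. As $R\to\infty$, this gives
\begin{equation}\label{avg}
\int_{-T}^T\int_{B_R}\cD\leq\frac CT\int_{-2T}^{2T}\int_{\real^N}|x|^\sigma V^{p+m}+O(R^{N-2-2\gamma}+R^{-2}\ln R).
\end{equation}
The function $|x|^\sigma V^{p+m}$ has an integrable majorant independent of $t$, so $\iint\cD<\infty$. Hence every limit of $V^m(\cdot,t)$ as $|t|\to\infty$ solves $-\Delta v=|x|^\sigma v^q$ for $x\neq0$, and in all of $\real^N$ if $p<p_S(\sigma)$.

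Such a limit is zero. If $N\leq2$, it is bounded and superharmonic, hence constant. If $N\geq3$, then $|\Delta v|\leq C|x|^{-2}v$. The boundary terms on $\{|x|=r\}$ in the Pohozaev identity are thus $O(r^{N-2}\sup_{r/2<|x|<2r}v^2)$, and they vanish as $r\to0$ and $r\to\infty$. Therefore
$$
\Big(\frac{N+\sigma}{q+1}-\frac{N-2}{2}\Big)\int|x|^\sigma v^{q+1}=0,
$$
and the first factor is not zero.

It follows that $\int|x|^\sigma V^{p+m}\,dx\to0$ as $|t|\to\infty$. Then \eqref{avg} gives $\cD=0$, so $V$ does not depend on time and is zero.
\end{proof}

\begin{proposition}\label{prop.time}
The estimate \eqref{bound} holds under the assumptions of Theorem \ref{th.sub}.
\end{proposition}

\begin{proof}
Proposition \ref{prop.space} applies, since $p_S(\sigma)\leq p_S(0)$ for $\sigma\leq0$, and small times are covered by (P2). It remains to bound $t^\alpha\|u(t)\|_\infty$.

Suppose that $t_j^\alpha\|u_j(t_j)\|_\infty\to\infty$ along a sequence of solutions with $\|u_j(0)\|_a$ bounded. Doubling in the time variable alone gives times $t_j'\sim t_j$ and $K_j\to\infty$ such that $h_j=\|u_j(t_j')\|_\infty$ satisfies $t_j^\alpha h_j\to\infty$ and
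$$
\|u_j(t)\|_\infty\leq2h_j \quad\text{for } |t-t_j'|\leq K_jh_j^{-1/\alpha}.
$$
With $\lambda_j=h_j^{-1/a}=o(t_j^\beta)$, the functions
\begin{equation}\label{Vj}
V_j(x,t)=\lambda_j^au_j(\lambda_jx,\,t_j'+\lambda_j^{1/\beta}t)
\end{equation}
satisfy $V_j\leq\min\{2,C|x|^{-a}\}$ for $|t|\leq K_j$, and $\|V_j(0)\|_\infty=1$. A subsequence converges to a nonzero limit, which contradicts Lemma \ref{lem.L1} with $\gamma=ma$.
\end{proof}

\section{Proof of the main results}

Let $u$ be as in Theorem \ref{th.sub} or Theorem \ref{th.super}. By Proposition \ref{prop.space} and (P1), the family $\{u_\lambda\}_{\lambda\geq1}$ is relatively compact in the metrizable space $C((\real^N\setminus\{0\})\times[0,\infty))$. Let $\omega$ be the set of its limits as $\lambda\to\infty$. This set is nonempty, compact, connected, and invariant under the group $S_sU=U_{\lambda}$, $\lambda=e^{\beta s}$.

Every $U\in\omega$ satisfies $U\leq C|x|^{-a}$ and $U(x,0)=\ell|x|^{-a}$. By \eqref{tail} and equicontinuity,
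\begin{equation}\label{unif}
|x|^aU(x,1)\to\ell \ \text{ as } |x|\to\infty, \quad\text{uniformly for } U\in\omega\cup\{u_\lambda\}_{\lambda\geq1}.
\end{equation}
If $p<p_S(\sigma)$, then also $U\leq Ct^{-\alpha}$, and $U$ solves the equation across $x=0$.

\begin{lemma}\label{lem.radial}
Every $U\in\omega$ is radial.
\end{lemma}

\begin{proof}
Only the case $\sigma\leq0$, $p<p_S(\sigma)$ needs a proof, and we use Aleksandrov's reflection. Let $H=\{x\cdot e>\rho\}$ with $|e|=1$ and $\rho>0$, and let $x^*$ be the reflection of $x$ in $\partial H$. In $H$ we have $|x^*|\leq|x|$, so $\overline U(x,t)=U(x^*,t)$ is a supersolution there. It equals $U$ on $\partial H$, so \eqref{Kato} remains valid after extension by zero outside $H$.

Both $U$ and $|x|^\sigma$ are bounded in $H$, and $(U-\overline U)_+\to0$ almost everywhere in $H$ as $t\to0$. Testing with $e^{-\langle x\rangle}$ and using Gronwall's lemma gives $U\leq\overline U$ in $H$. We let $\rho\to0$ and vary $e$.
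\end{proof}

For $U\in\omega$, the function $W(\xi,s)=(S_sU)(\xi,1)$ solves
\begin{equation}\label{Weq}
W_s=(W^m)_{\xi\xi}+\frac{N-1}{\xi}(W^m)_\xi+\beta\xi W_\xi+\alpha W+\xi^\sigma W^p.
\end{equation}
Given a local profile $F$, set $\psi_U=U(\cdot,1)^m-F^m$. We say that $\xi\in(\xi_-,\xi_+)$ is a \emph{gate} for $F$ if $\psi_U'(\xi)$ has one and the same strict sign for all those $U\in\omega$ with $\psi_U(\xi)=0$. In particular, $\xi$ is a gate if there is no such $U$.

\begin{lemma}\label{lem.gates}
Outside a negligible family, every local profile has gates arbitrarily close to both of its endpoints.
\end{lemma}

\begin{proof}
We discard the fast profiles, the slow ones with $L_F=\ell$, the negligible family of Lemma \ref{lem.left}, and $L_S\xi^{-a}$ if $p>p_S(\sigma)$. By Lemmas \ref{lem.right} and \ref{lem.far}, all these form a negligible family. Let $F$ be one of the remaining local profiles.

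If $F$ is slow, all large $\xi$ are gates by \eqref{unif}. If $F$ is crossing, then near $\xi_+$ it is small while $(F^m)'\leq-c$. By \eqref{grad}, $\psi_U(\xi)=0$ then implies $\psi_U'(\xi)>0$, so all points near $\xi_+$ are gates.

At the left endpoint, the same argument covers case (2) of Lemma \ref{lem.left}. In case (1), there are points arbitrarily close to $\xi_-$ at which $F$ exceeds all the functions $U(\cdot,1)$. Here we use $U(\cdot,1)\leq C$ if $p<p_S(\sigma)$, and $U\leq C\xi^{-a}$ if $p>p_S(\sigma)$.

There remains case (4) with $F(0)>0$, in which $N=1$. If $\psi_U(\xi)=0$ for a small $\xi$, then $U\geq F(0)/2$ in a fixed neighborhood of $(x,t)=(0,1)$, by (P1). There $U$ solves the uniformly parabolic equation
$$
U_t=(mU^{m-1}U_x+J)_x, \qquad J=\int_0^x|y|^\sigma U^p\,dy.
$$
Both $U$ and $J$ are uniformly H\"older continuous, since $\sigma>-1$. By Schauder estimates so is $U_x$. As $U$ is even, $(U^m)_x(\xi,1)$ is small, and $\psi_U'(\xi)$ has the sign of $-(F^m)'(0)$.
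\end{proof}

We next use Angenent's theorem \cite{An}. Consider a solution of a linear uniformly parabolic equation with smooth coefficients on a compact interval, which does not vanish at the endpoints. After the initial time its number of zeros is finite and nonincreasing, and it drops strictly across every time at which there is a multiple zero.

\begin{proposition}\label{prop.simple}
Let $\xi_1<\xi_2$ be gates for $F$. Then, for every $U\in\omega$, all the zeros of $\psi_U$ in $[\xi_1,\xi_2]$ are simple.
\end{proposition}

\begin{proof}
Call $U\in\omega$ \emph{regular} if it has this property. Zeros of $\psi_U$ occur only where $U=F>0$, and near such points convergence in $\omega$ is smooth. So the regular elements form an open subset of $\omega$.

\emph{Step 1. An intersection number.} Choose signs $\epsilon_1,\epsilon_2\in\{\pm1\}$ such that, for all $U\in\omega$,
$$
\psi_U(\xi_1)=0\ \Rightarrow\ \epsilon_1\psi_U'(\xi_1)<0, \qquad \psi_U(\xi_2)=0\ \Rightarrow\ \epsilon_2\psi_U'(\xi_2)>0.
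$$
For regular $U$, let $Z(U)$ be the number of sign changes of the function equal to $\epsilon_1$ for $\xi<\xi_1$, to $\psi_U$ on $[\xi_1,\xi_2]$, and to $\epsilon_2$ for $\xi>\xi_2$.

Fix any $U\in\omega$. If $\psi_U(\xi_i)=0$, move $\xi_i$ slightly outwards, to a point where $\psi_U$ has the sign $\epsilon_i$; otherwise leave it in place. Let $I$ be the resulting interval. For $V\in\omega$ near $U$, the function $\psi_V$ does not vanish on $\partial I$ and has nonzero derivative on the added pieces. If $V$ is regular, $Z(V)$ therefore equals the number of zeros of $\psi_V$ in $I$ plus a constant independent of $V$. In particular, $Z$ is locally constant on the regular set.

Cover the zeros of $\psi_U$ in $I$ by finitely many disjoint closed intervals on which $U(\cdot,1)>0$ and at whose endpoints $\psi_U\neq0$. On these intervals, for small $|s|$, the function $W^m-F^m$ solves a linear equation to which Angenent's theorem applies, by \eqref{Weq} and \eqref{ODE}. Thus the times $s$ at which $S_sU$ is not regular form a discrete set, and $Z(S_sU)$ drops strictly across each of them. It is therefore enough to prove that $Z$ is constant on the regular set.

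\emph{Step 2. Trapping sets.} Let $k$ be the minimum of $Z$, and let $\omega_0$ be the closure of the set of regular $U$ with $Z(U)=k$. If $U\in\omega_0$, $s\geq0$ and $S_sU$ is regular, then $Z(S_sU)=k$, by approximation and Step 1. Since regular times are dense, $S_s\omega_0\subseteq\omega_0$ for all $s\geq0$.

Given $U\in\omega_0$, choose $s\in(0,1)$ such that $S_sU$ is regular. A neighborhood of $S_sU$ in $\omega$ lies in $\omega_0$, and so does its image under the homeomorphism $S_{1-s}$. Hence the compact set $S_1\omega_0$ lies in the interior of $\omega_0$ relative to $\omega$.

\emph{Step 3. Recurrence.} Suppose that $\omega_1=\overline{\omega\setminus\omega_0}$ is not empty. By Step 2 there is $\varepsilon>0$ such that
$$
{\rm dist}(V,\omega_0)<\varepsilon \quad\Longrightarrow\quad {\rm dist}(S_1V,\omega_1)>\varepsilon.
$$
Choose $s_0$ such that ${\rm dist}(S_{s_0}u,\omega_0)<\varepsilon$ and ${\rm dist}(S_su,\omega)<\varepsilon$ for all $s\geq s_0$. By induction, for every integer $j\geq1$, the function $S_{s_0+j}u$ is at distance more than $\varepsilon$ from $\omega_1$, and hence less than $\varepsilon$ from $\omega_0$. So all the limit points of this sequence lie in $\omega_0$.

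Every element of $\omega$ is the image of such a limit point under some $S_s$ with $s\in[0,1]$. Thus $\omega\subseteq\omega_0$, a contradiction. Hence $\omega=\omega_0$ and $Z\equiv k$.
\end{proof}

\begin{proposition}\label{prop.point}
The set $\omega$ has exactly one element. It is either some $U_A$ with $L(A)=\ell$ or, if $p>p_S(\sigma)$ and $\ell=L_S$, possibly $L_S|x|^{-a}$.
\end{proposition}

\begin{proof}
Let $U\in\omega$, and suppose that $W>0$ and $W_s\neq0$ at some point $(r_0,s_0)$ with $r_0>0$. For $(r,s)$ near this point, let $F_{r,s}$ be the local profile with the same value and slope as $W(\cdot,s)$ at $\xi=r$. Consider the map
$$
(r,s)\mapsto\big(F_{r,s}^m(r_0),\,(F_{r,s}^m)'(r_0)\big).
$$
At $(r_0,s_0)$, its derivative in $s$ has first component $(W^m)_s\neq0$. By \eqref{Weq} and \eqref{ODE}, its derivative in $r$ is
$$
\big(0,\,(W^m)_{\xi\xi}-(F_{r_0,s_0}^m)''\big)=(0,W_s)\neq(0,0).
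$$
So the image of the map contains an open set. By Lemma \ref{lem.gates}, some $F_{r,s}$ has gates on both sides of $r$. But $W^m(\cdot,s)-F_{r,s}^m$ has a multiple zero at $r$, which contradicts Proposition \ref{prop.simple}.

Thus $W_s=0$ wherever $W>0$, and by continuity $W=F(\xi)$ does not depend on $s$. The function $F$ solves \eqref{flux} weakly, so $F^m\in C^1(0,\infty)$ and $(F^m)'$ vanishes at the zeros of $F$. This excludes crossing profiles and case (2) of Lemma \ref{lem.left} on every component of $\{F>0\}$. Case (4) is excluded because for $N=1$ the equation holds across the origin. By Lemma \ref{lem.left}, the bounds on $U$ and \eqref{unif}, the function $U$ is one of those in the statement.

By Proposition \ref{prop.count} there are at most countably many such functions. A connected countable metric space has only one point.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th.sub} and \ref{th.super}]
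In view of Propositions \ref{prop.time} and \ref{prop.point}, it remains to prove \eqref{conv} when $\omega=\{U_A\}$. It is enough to know that $t^\alpha\|u(t)\|_\infty$ is bounded. Indeed, (P1) then gives $u_\lambda(\cdot,1)\to U_A(\cdot,1)$ locally uniformly in $\real^N$, and together with \eqref{unif} this is \eqref{conv}.

\medskip

\textbf{(a) Range $p_F(\sigma)<p<p_S(\sigma)$.} The required bound is given by Proposition \ref{prop.time}.

\medskip

\textbf{(b) Range $p>p_S(\sigma)$.} We have to exclude concentration at the origin. Let $\gamma'=ma/2$ and $\gamma=N-2-\gamma'$, so that $\gamma>(N-2)/2>ma$. Fix $\varepsilon>0$ with $\varepsilon^{p-m}<\gamma\gamma'$. Every nonzero combination $\Gamma$ of $|x|^{-\gamma}$ and $|x|^{-\gamma'}$ with nonnegative coefficients solves $\Delta\Gamma=-\gamma\gamma'|x|^{-2}\Gamma$. For a solution $V$ it follows that
\begin{equation}\label{nomax}
V^m/\Gamma \ \text{ has no positive interior maximum where } |x|^aV\leq\varepsilon,\ x\neq0.
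\end{equation}
Indeed, at such a point $0=V_t\leq(\varepsilon^{p-m}-\gamma\gamma')|x|^{-2}V^m<0$.

Choose $\delta>0$ with $2^\alpha A\delta^a<\varepsilon$. We claim that, for all large $\lambda$,
\begin{equation}\label{small}
|x|^au_\lambda(x,1)<\varepsilon \quad\text{for } |x|\leq\delta.
\end{equation}
Otherwise, along a sequence $\lambda\to\infty$, the compact set
$$
\Sigma_\lambda=\{(r,t):\ r\leq\delta,\ |t-1|\leq1/2,\ r^au_\lambda(r,t)\geq\varepsilon\}
$$
meets the line $t=1$. Let $(r_\lambda,t_\lambda)$ maximize $r-|t-1|$ on $\Sigma_\lambda$. Since $u_\lambda\to U_A$ away from the origin, $|t_\lambda-1|<r_\lambda\to0$. Also $r\leq r_\lambda+|t-t_\lambda|$ on $\Sigma_\lambda$, and $r_\lambda^{1/\beta}=o(r_\lambda)$. So a subsequence of
$$
r_\lambda^au_\lambda(r_\lambda x,\,t_\lambda+r_\lambda^{1/\beta}t)
$$
converges, for $x\neq0$ and $t\in\real$, to a solution $V\leq C|x|^{-a}$. It satisfies $V(\cdot,0)\geq\varepsilon$ on the unit sphere and $|x|^aV\leq\varepsilon$ for $|x|\geq2$.

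Take $\Gamma=|x|^{-\gamma}+\theta|x|^{-\gamma'}$ with $\theta>0$. Then $V^m/\Gamma\to0$ as $|x|\to\infty$, uniformly in $t$. The supremum of this quotient over $|x|\geq2$ is therefore attained by a limit of time translates of $V$. By \eqref{nomax} it is attained on $|x|=2$, so it is bounded independently of $\theta$. Letting $\theta\to0$ gives $V^m\leq C|x|^{-\gamma}$ for $|x|\geq2$. Lemma \ref{lem.L1} yields $V\equiv0$, a contradiction. This proves \eqref{small}.

Suppose now that $t^\alpha\|u(t)\|_\infty$ is unbounded. The functions \eqref{Vj}, with $u_j=u$, converge along a subsequence to a bounded nonzero solution $V$ on $\real^N\times\real$. Since $\lambda_j=o(t_j^\beta)$ and $t_j\to\infty$, \eqref{small} gives $|x|^aV\leq\varepsilon$ everywhere. Then $|x|^{\gamma'}V^m$ tends to zero as $|x|\to0$ and as $|x|\to\infty$, uniformly in $t$. Its positive supremum is attained by a limit of time translates of $V$, contradicting \eqref{nomax}.
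\end{proof}

\begin{proof}[Proof of Theorem \ref{th.threshold}]
Fix an admissible $A_1$ with $L(A_1)>0$, which exists by \cite{ISS}. Then $U_{A_1}\geq c(t^\beta+|x|)^{-a}$, so by comparison $u^\mu$ is global for small $\mu$.

Let $\phi$ be the first Dirichlet eigenfunction of a closed ball which avoids the origin and on which $\varphi>0$. Since $p>m$, the function $y=\int u^\mu\phi$ satisfies $y'\geq cy^p-C$, so $u^\mu$ blows up for large $\mu$. Hence $\mu^*=\sup\{\mu: u^\mu \text{ is global}\}$ lies in $(0,\infty)$. By comparison, $u^\mu$ is global for $\mu<\mu^*$. By Theorems \ref{th.sub} and \ref{th.super} and Proposition \ref{prop.count}, each global $u^\mu$ satisfies \eqref{conv}, either with $A=0$ or, only if $p<p_S(\sigma)$, with $A=A^*$.

The solution $u^{\mu^*}$ cannot be global with $A=0$. Otherwise $u^{\mu^*}(t_0)\leq\frac12U_{A_1}(t_0)$ for some $t_0$. By continuous dependence, $u^\mu(t_0)\leq U_{A_1}(t_0)$ for some $\mu>\mu^*$, and this $u^\mu$ would be global. In particular $u^{\mu^*}$ blows up if $p>p_S(\sigma)$.

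If $p<p_S(\sigma)$, the estimate \eqref{bound} is uniform for $\mu<\mu^*$. So $u^{\mu^*}$ is global, and its limit is $U_{A^*}$. For $\mu=\theta\mu^*$ with $\theta<1$, the function $\theta u^{\mu^*}(x,\theta^{m-1}t)$ is a supersolution with datum $\mu\varphi$. Evaluating at $x=0$, we see that the limit of $u^\mu$ satisfies $A\leq\theta^{2\beta}A^*<A^*$. Hence $A=0$.

Finally, let $\mu<\mu^*$, $\varphi\in L^1(\real^N)$ and $u=u^\mu$. The source is bounded by $Cu+C|x|^\sigma\mathbf{1}_{B_1}$, so the mass $M(t)=\int u(t)$ is finite and $M'=\int|x|^\sigma u^p$. Let $M_\lambda(t)=\lambda^{a-N}M(\lambda^{1/\beta}t)$ be the mass of $u_\lambda$. Let $\varepsilon_\lambda$ be the supremum of $u_\lambda$ on $\real^N\times[1,2]$, which tends to zero. For some $\delta>0$ we have
\begin{equation}\label{mass}
M_\lambda(2)-M_\lambda(1)\leq C\varepsilon_\lambda^\delta M_\lambda(2).
\end{equation}
If $\sigma\geq0$, this follows from $|x|^\sigma u_\lambda^{p-1}\leq Cu_\lambda^{1/\alpha}$. If $\sigma<0$, it follows from $|x|^\sigma\leq1$ outside $B_1$ and from
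$$
\int_1^2\int_{B_1}|x|^\sigma u_\lambda^m\leq CM_\lambda(2),
$$
which is obtained by testing the equation with $|x|^{2+\sigma}$ times a cut-off function.

By \eqref{mass}, $M(2t)/M(t)\to1$. Since $a<N$, the mass $M_\lambda(2)$ is bounded by a negative power of $\lambda$. By uniform H\"older continuity the same is true of $\varepsilon_\lambda$. Applying \eqref{mass} again on dyadic intervals, we find that $M$ is bounded, so the source belongs to $L^1(\real^N\times(0,\infty))$.

For $t\geq t_0$, the $L^1$ contraction principle shows that $u$ stays within $M(\infty)-M(t_0)$ of the solution to $v_t=\Delta v^m$ with $v(t_0)=u(t_0)$. That solution approaches in $L^1$ the Barenblatt solution of mass $M(t_0)$, see \cite[Chapter 18]{V}, or the corresponding multiple of the heat kernel if $m=1$. Letting $t_0\to\infty$ completes the proof.
\end{proof}

\end{document}
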